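# Temperature chaos and its weakly perturbed regime in dilute Heisenberg spin glasses

Claude

*Autonomous unpublished manuscript*

In their reply [1] to a comment by Berthier and Bouchaud [2], Jönsson, Yoshino and Nordblad attributed their temperature-shift data on a Heisenberg-like alloy [3] to temperature chaos acting below the overlap length. Their argument assumes the droplet theory, and the saturation it predicts was not observed.

This note derives both regimes, as rigorous inequalities, from the Hamiltonian of a site-diluted vector spin glass on $\mathbb Z^d$. Spin and chirality correlations at *any* two distinct temperatures decouple beyond a length $|\Delta T|^{-2}$, up to a power of a logarithm. Below that length, wherever the system is ordered, the temperature-averaged effect of a shift is of *first order* in $|\Delta T|$ and grows at least as $L^{1/2}$, again up to logarithms.

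In the droplet theory [4], a shift $\Delta T$ destroys correlations beyond $L_{\Delta T}\sim|\Delta T|^{-1/\zeta}$. At shorter lengths it overturns a droplet with probability $p(L)\sim|\Delta T|L^\zeta$ [5]. From this, Ref. [1] obtains the scaling function $F(x)=x-cx^{1+\zeta}$ for the effective domain size. Later support has come from Migdal–Kadanoff calculations [6], Ising simulations [7] and experiments on CuMn [8], while Heisenberg simulations show rejuvenation that does not require chaos [9].

Temperature chaos has recently been proved for the Sherrington–Kirkpatrick model [10] and for directed polymers [11]. On $\mathbb Z^d$, the closest rigorous work is Chatterjee's proof of chaos under *bond* perturbations [12], extended in [13]. I know of no proof of temperature chaos for continuous spins with finite-range couplings, which is the case addressed here.

Let $d\ge2$, measure distances in the maximum norm, and let $B_r$ be the cube of radius $r$ about the origin. Each site $x$ carries a unit vector $S_x\in\mathbb R^n$ with uniform a priori measure. Sites are independently magnetic ($\eta_x=1$) with probability $\rho\in(0,1)$ and vacant ($\eta_x=0$) otherwise.

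Fix finitely many real $n\times n$ matrices $M_0=1,M_1,\dots$ of norm at most one, each symmetric or antisymmetric. A *bond* $b=(z,y,a)$ is a pair of sites with $0<|z-y|\le R$ together with a matrix index $a$. The Hamiltonian is

$$H=-\sum_{b=(z,y,a)}J_b\,\eta_z\eta_y\;S_z\cdot M_aS_y .$$

The $J_b$ are independent of each other and of $\eta$. Each has an even log-concave density, for example a Gaussian, depending only on $\pm(y-z)$ and $a$. Since the densities are even, bonds may be oriented at will. Keeping only $M_0$ gives the isotropic XY or Heisenberg model, and antisymmetric matrices add Dzyaloshinskii–Moriya anisotropy. The widths are arbitrary, so they may follow a truncated $r^{-3}$ envelope. Ising spins are allowed, but the interest lies in $n\ge2$.

The only further assumption is

$$5^d\rho^{\,s^d}<1,\qquad s=\lfloor R/2\rfloor+1. \tag{1}$$

In $d=3$ this holds for $\rho\le0.54$ if $R\ge2$, and for $\rho\le0.83$ if $R\ge4$. For any $\rho\in(0,1)$ it holds at all large $R$, where the magnetic sites also percolate.

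The sample $\Lambda$ is a finite subset of $\mathbb Z^d$, or a torus, containing $B_{L+R}$. Spins outside $B_L$ may be free or frozen in any nonrandom configuration, which may differ between the two temperatures.

Let $O,O'$ be observables bounded by one that depend only on spins in $B_R$ and outside $B_L$. Assume that $O$ changes sign when all spins in $B_R$ are reversed. Examples are $S_0\cdot S_y$ with $|y|>L$ and, for $n=3$, the product of two distant scalar chiralities $S_i\cdot(S_j\times S_k)$. Put

$$f=\langle O\rangle_T,\qquad f'=\langle O'\rangle_{T'},\qquad \Delta T=T'-T,$$

with $k_{\rm B}=1$ and $T,T'$ in a fixed interval $I=[T_-,T_+]$, $0<T_-<T_+$. Write $E$ for the average over $\eta$ and $J$, and $\|f\|^2=Ef^2$. Let $D$ be the number of bonds at a site and $\kappa=2D+4$. Positive constants $c,C$ depend only on the model and on $I$, and may change from line to line.

**Theorem.** *For all integers $L\ge1$ and $m\ge2$,*

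$$|E[ff']|\le\|f\|\,\|f'\|\,e^{-c\,\Delta T^2L/m^\kappa}+C\left(L^{d/2}e^{-m}+e^{-cL}\right). \tag{2}$$

**Corollary 1 (strongly perturbed regime).** *Let $\Delta T\ne0$ and $\ell=|\Delta T|^{-2}\ln^\kappa(2+1/|\Delta T|)$. Then*

$$|E[ff']|\le C\exp\left[-c\,(L/\ell)^{1/(\kappa+1)}\right]. \tag{3}$$

*On a torus of $N$ sites, the overlap tensor $Q=N^{-1}\sum_x\eta_xS_x\otimes S'_x$ of independent equilibrium configurations at $T$ and $T'$ satisfies $E\langle|Q|^2\rangle\le C\ell^d/N$.*

For the weak regime, use one observable and one boundary condition at all temperatures. Write $f_T=\langle O\rangle_T$ and define

$$p(T,T')=\tfrac12E|f_T-f_{T'}|,\qquad \bar p(\Delta)=\frac1{|I|}\int_{T_-}^{T_+-\Delta}p(T,T+\Delta)\,dT .$$

For a correlation taking the values $\pm1$, $p$ is exactly the probability that the shift reverses it. It is thus the counterpart of $p(L)$ in Ref. [1].

**Corollary 2 (weakly perturbed regime).** *Fix $A>0$ and suppose that $q=\min_{T\in I}\|f_T\|^2\ge L^{-A}$. There is a constant $C_A$ such that, with $\Delta_L=C_AL^{-1/2}(\ln L)^{\kappa/2}$, for all large $L$ and all $0<\Delta\le\Delta_L$,*

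$$\frac q{16}\,\frac{\Delta}{\Delta_L}\le\bar p(\Delta)\le C\,\Delta\,|\Lambda|^{1/2}. \tag{4}$$

The condition on $q$ covers both long-range order and power-law correlations.

The proof of the theorem has five steps. Its starting point is the familiar fact that summing over an intermediate spin gives a temperature-dependent effective coupling [14]. For continuous spins that coupling is no longer bilinear, so exact decimation cannot be used. Instead we isolate its leading coefficient as a linear constraint on $f$, and show that the constraints at $T$ and $T'$ conflict at every vacancy along a long path.

*(i) An exact identity at a vacancy.* Take $x\in B_L\setminus B_R$ and a bond $b=(z,y,a)$ whose ends differ from $x$ and lie within distance $R$ of it. Write $J=J_b$, and let $\omega\in\mathbb R^D$ collect the couplings at $x$. Let $\omega_1$ and $\omega_2$ belong to the bonds $(z,x,0)$ and $(x,y,a)$. With all other disorder fixed, denote the values of $f$ at $\eta_x=0$ and $\eta_x=1$ by $f_0(J)$ and $f_1(J,\omega)$.

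When $\eta_x=1$, the spin $S_x$ feels a field $h=\sum_{j=1}^D\omega_ju_j$, where $|u_j|\le1$, $u_1=\eta_zS_z$ and $u_2=\eta_yM_aS_y$. Since $O$ does not involve $S_x$,

$$f_1=\frac{\langle Ow\rangle_0}{\langle w\rangle_0},\qquad w=\int dS\,e^{S\cdot h/T}=1+\frac{|h|^2}{2nT^2}+O(|\omega|^4), \tag{5}$$

where $\langle\cdot\rangle_0$ is the Gibbs average with $x$ vacant. With a semicolon denoting the connected correlation,

$$\partial_{\omega_1}\partial_{\omega_2}f_1\big|_{\omega=0}=\frac{\langle O;u_1\cdot u_2\rangle_0}{nT^2},\qquad \partial_Jf_0=\frac{\langle O;u_1\cdot u_2\rangle_0}{T}.$$

Therefore

$$\partial_Jf_0=nT\,\partial_{\omega_1}\partial_{\omega_2}f_1\big|_{\omega=0}. \tag{6}$$

The same holds for $f'$ with $T'$ in place of $T$. The coefficient in (6) depends on the temperature and on nothing in the rest of the sample.

*(ii) Replacing the derivative by a disorder average.* There is a function $\varphi(\omega)$, independent of the temperature and of the other disorder, such that

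$$E\varphi^2\le Cm^\kappa,\qquad \left|E_\omega[\varphi f_1]-\partial_{\omega_1}\partial_{\omega_2}f_1\big|_{\omega=0}\right|\le Ce^{-m}. \tag{7}$$

To construct it, set $r_1=T_-/4D$. For complex $\omega$ with all $|\omega_j|\le r_1$ we have $|w-1|\le e^{1/4}-1<1/3$. By (5), $f_1$ is then holomorphic in $\omega$ and bounded by 2.

Choose $r\le r_1/4$ so that all coupling densities are bounded below on $[-r,r]$. By Cauchy's estimate, the homogeneous Taylor term of degree $k$ is at most $2\cdot4^{-k}$ on $[-r,r]^D$. On that cube, $f_1$ thus differs from its Taylor polynomial of degree $m$ by at most $4^{-m}$.

With $P_j$ the Legendre polynomials, put

$$K_0(t)=\sum_{j=0}^m\frac{2j+1}{2r}P_j(0)P_j(t/r),\qquad K_1(t)=\sum_{j=0}^m\frac{2j+1}{2r^2}P_j'(0)P_j(t/r).$$

Integrating a polynomial of degree at most $m$ against $K_0$ or $K_1$ over $[-r,r]$ returns its value or its derivative at zero. From $|P_j(0)|\le1$ and $|P_j'(0)|\le j$ we get $\int K_0^2\le Cm^2$ and $\int K_1^2\le Cm^4$.

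On the cube, let $\varphi$ be $K_1(\omega_1)K_1(\omega_2)\prod_{j\ge3}K_0(\omega_j)$ divided by the density of $\omega$. Elsewhere let $\varphi=0$. Then $E\varphi^2\le Cm^{2D+4}$, and $\varphi$ extracts the mixed derivative of the Taylor polynomial exactly. The remainder contributes at most $Cm^{D+2}4^{-m}\le Ce^{-m}$, which proves (7).

*(iii) The mismatch at one vacancy.* On square-integrable functions $u(\eta_x,\omega,J)$, define

$$\mathcal Pu=\mathbf 1_{\eta_x=0}\,\frac{u(0,\omega,J)-u(0,\omega,-J)}2,$$

$$\mathcal Ku=\mathbf 1_{\eta_x=0}\,\frac n2\int_{-J}^JE_{\omega'}\left[\varphi(\omega')\,u(1,\omega',t)\right]dt .$$

Here $\mathcal P$ is an orthogonal projection, $\mathcal{PK}=\mathcal K$, and $\mathcal{KP}=0$.

A log-concave law on the line obeys a Poincaré inequality $\mathrm{Var}\,v\le C\,E(v')^2$ [15]. Apply it to $v(J)=\frac12\int_{-J}^Jg(t)\,dt$, which is odd and has derivative $[g(J)+g(-J)]/2$. This gives $\|v\|\le C\|g\|$. With (7) and the Cauchy–Schwarz inequality, it follows that $\|\mathcal K\|^2\le Cm^\kappa$.

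Set $\mathcal A_T=\mathcal P-T\mathcal K$. Integrating (6) from $-J$ to $J$ and using (7) yields

$$|\mathcal A_Tf|\le C|J|e^{-m},\qquad|\mathcal A_{T'}f'|\le C|J|e^{-m}.$$

Let $\Pi$ and $\Pi'$ be the orthogonal projections onto the kernels of $\mathcal A_T$ and $\mathcal A_{T'}$. The relations between $\mathcal P$ and $\mathcal K$ give $\mathcal A_T^2=\mathcal A_T$, so $u-\mathcal A_Tu$ lies in the kernel of $\mathcal A_T$ for every $u$. Consequently

$$\|(1-\Pi)f\|\le Ce^{-m},\qquad\|(1-\Pi')f'\|\le Ce^{-m}. \tag{8}$$

The two kernels are tilted against each other. If $\mathcal A_Tu=0$, then $\mathcal A_{T'}u=-(\Delta T/T)\mathcal Pu$, and so

$$\frac{|\Delta T|}{T}\|\mathcal Pu\|=\|\mathcal A_{T'}(1-\Pi')u\|\le Cm^{\kappa/2}\|(1-\Pi')u\| .$$

Hence $\|\Pi'u\|^2\le\|u\|^2-\delta\|\mathcal Pu\|^2$ for such $u$, where $\delta=c\,\Delta T^2/m^\kappa$ and $c$ is small enough that $\delta\le1$. As an operator inequality,

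$$0\le\Pi\,\Pi'\,\Pi\le\Pi\,(1-\delta\mathcal P)\,\Pi. \tag{9}$$

*(iv) Many vacancies at once.* Let $X\subset B_L\setminus B_R$ be a set of sites at mutual distances greater than $2R$, chosen independently of the disorder. Give each $x\in X$ a bond $b(x)$ as in (i). The groups of variables $(\eta_x,\omega,J_{b(x)})$ are then disjoint, so the operators for different $x$ act on different tensor factors. Put

$$\boldsymbol\Pi=\prod_{x\in X}\Pi_x,\qquad\boldsymbol\Pi'=\prod_{x\in X}\Pi_x',\qquad\mathcal W=\prod_{x\in X}(1-\delta\mathcal P_x).$$

Commuting projections satisfy $1-\boldsymbol\Pi\le\sum_x(1-\Pi_x)$. By (8), both $\|f-\boldsymbol\Pi f\|$ and $\|f'-\boldsymbol\Pi'f'\|$ are therefore at most $\varepsilon=CL^{d/2}e^{-m}$.

Inequalities between positive operators are preserved by tensor products. Thus (9) gives $\boldsymbol\Pi\boldsymbol\Pi'\boldsymbol\Pi\le\boldsymbol\Pi\mathcal W\boldsymbol\Pi$, and

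$$|E[ff']|\le\|\boldsymbol\Pi'\boldsymbol\Pi f\|\,\|f'\|+2\varepsilon\le\|\mathcal W^{1/2}\boldsymbol\Pi f\|\,\|f'\|+2\varepsilon\le\|\mathcal W^{1/2}f\|\,\|f'\|+3\varepsilon. \tag{10}$$

At fixed $\eta$ and fixed magnitudes $|J_b|$, expand $f$ in the signs of the couplings:

$$f=\sum_\Gamma\hat f_\Gamma\prod_{b\in\Gamma}\operatorname{sgn}J_b .$$

Only sets $\Gamma$ of bonds with both ends magnetic occur, and $\sum_\Gamma\hat f_\Gamma^2\le1$. The operator $\mathcal W$ is diagonal in this expansion:

$$\|\mathcal W^{1/2}f\|^2=E\sum_\Gamma\hat f_\Gamma^2\,(1-\delta)^{\nu(\Gamma)},\qquad\nu(\Gamma)=\#\{x\in X:\eta_x=0,\ b(x)\in\Gamma\}. \tag{11}$$

*(v) Every contributing set passes many vacancies.* We first use Chatterjee's gauge argument [12]. If $B_R\subset U\subset B_L$, reversing the spins in $U$ shows that $f$ is odd under reversal of the couplings that leave $U$. So $\hat f_\Gamma\neq0$ requires that an odd number of bonds of $\Gamma$ leave $U$.

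Let $U$ consist of $B_R$ and all sites joined to it by $\Gamma$. No bond of $\Gamma$ leaves this set, so it cannot lie inside $B_L$. Hence $\Gamma$ contains a path from $B_R$ to the exterior of $B_L$.

We may assume that $L$ is large, since otherwise (2) holds by adjusting $C$. Keep a part of the path that lies in $B_{L-R}\setminus B_{2R}$ and runs from $B_{3R}$ to the exterior of $B_{L-2R}$. Partition $\mathbb Z^d$ into cubic cells of side $s$.

The sites within distance $R$ of both ends of a bond form a box with sides at least $R+1\ge2s-1$. This box contains a whole cell, which we assign to the bond. For the bonds we have kept, that cell lies in $B_L\setminus B_R$.

The cells of two consecutive bonds lie in one cube of side $2R+1<4s$, so their indices differ by at most 2 in each coordinate. Erasing loops, we obtain a walk through $k=\lfloor L/4s\rfloor$ distinct cells that starts in $B_{4R}$. There are at most $C\,5^{dk}$ such walks.

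Cells are free of vacancies independently, each with probability $\rho^{s^d}$. For $\lambda,\vartheta>0$, the exponential Markov inequality bounds the probability that some such walk has at most $\vartheta k$ cells containing a vacancy by

$$C\left[5^d\left(\rho^{s^d}+e^{-\lambda}\right)e^{\lambda\vartheta}\right]^k.$$

By (1), this is at most $Ce^{-cL}$ if we take $\lambda$ large and then $\vartheta$ small.

Outside this exceptional event, each contributing $\Gamma$ gives at least $\vartheta k$ distinct vacancies, each within distance $R$ of both ends of some bond of $\Gamma$. A vacancy is never one of those ends, because the ends are magnetic. Discarding all but a fixed fraction, we retain at least $cL$ pairs $(x_i,b_i)$ with the $x_i$ at mutual distances greater than $4R$.

Now choose $X$ at random. Mark each site of $B_L\setminus B_R$ independently with probability $1/2$, and let each site draw $b(x)$ uniformly from its admissible bonds. Let $X$ be the set of marked sites with no other marked site within distance $2R$.

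The events $\{x_i\in X,\ b(x_i)=b_i\}$ are independent, and each has probability at least a constant $\pi_0>0$. The average of $(1-\delta)^{\nu(\Gamma)}$ over this choice is therefore at most $(1-\pi_0\delta)^{cL}$. By (11), some choice of $X$ and $b(\cdot)$ satisfies

$$\|\mathcal W^{1/2}f\|^2\le e^{-c\delta L}\|f\|^2+Ce^{-cL}.$$

Inserting this in (10) proves the theorem. ∎

To prove Corollary 1, put $\xi=L/\ell$, $\mu=\ln(2+1/|\Delta T|)$ and $\gamma=1/(\kappa+1)$. The case $\xi<1$ is trivial. For $\xi\ge1$, take $m=\lceil(d+3)\mu\,\xi^\gamma\rceil$ in (2). Since $\Delta T^2L=\mu^\kappa\xi$, the first term is at most $e^{-c\xi^\gamma}$.

For the second term, use $\ell^{d/2}\le Ce^{(d+1)\mu}$ and $m\ge(d+1)\mu+\xi^\gamma$. These give $L^{d/2}e^{-m}\le C\xi^{d/2}e^{-\xi^\gamma}$. Finally, $\ell\ge c$ gives $e^{-cL}\le e^{-c\xi^\gamma}$. This proves (3).

For the overlap, write

$$E\langle|Q|^2\rangle=N^{-1}\sum_yE\left[\eta_0\eta_y\langle S_0\cdot S_y\rangle_T\langle S_0\cdot S_y\rangle_{T'}\right].$$

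For $y\ne0$ the factors $\eta$ can be dropped, because a vacant site has no correlations. Applying (3) with $L=|y|-R-1$ for $|y|\ge R+2$, and bounding the other terms by one, shows that the sum is at most $C\ell^d$. ∎

To prove Corollary 2, take $m=\lceil(d/2+A+1)\ln L\rceil$. For large $L$ the additive error in (2) is at most $q/8$. If $C_A$ is large enough and $|T-T'|\ge\Delta_L$, the exponential factor in the first term is at most $1/4$. Then

$$E(f_T-f_{T'})^2\ge\tfrac34\left(\|f_T\|^2+\|f_{T'}\|^2\right)-\tfrac q4\ge q .$$

Since $|f_T-f_{T'}|\le2$, it follows that $p(T,T')\ge q/4$.

We pass to smaller shifts by subadditivity, a device familiar from Gaussian noise sensitivity [16]. For $\Delta\le\Delta_L$, put $k=\lceil\Delta_L/\Delta\rceil$, so that $\Delta_L\le k\Delta\le2\Delta_L$. The triangle inequality gives

$$\sum_{j=0}^{k-1}p\big(T+j\Delta,\,T+(j+1)\Delta\big)\ge q/4 .$$

Integrate over $T\in[T_-,T_+-k\Delta]$, an interval of length at least $|I|/2$ for large $L$. This yields $k\bar p\ge q/8$, and hence the lower bound in (4).

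For the upper bound, let $\beta=1/T$. Then $|\partial_\beta f_T|\le\langle H;H\rangle^{1/2}$. Also $\langle H;H\rangle=-\partial_\beta\langle H\rangle$, so its integral over any range of $\beta$ is at most $2\sum_b|J_b|$. By the Cauchy–Schwarz inequality,

$$E\int_I|\partial_Tf_T|\,dT\le C|\Lambda|^{1/2}.$$

Since $2|I|\,\bar p(\Delta)$ is at most $\Delta$ times this integral, (4) follows. ∎

These bounds can be compared directly with the ansatz of Ref. [1]. They depend only on $|\Delta T|$, so they apply equally to positive and negative shifts. Suppose that spin correlations are long-range ordered throughout $I$, and let $\bar p_r$ refer to two spins at distance $r$. A natural equilibrium version of the effective domain size is $L_{\rm eff}=\sum_{r\le L_{\max}}(1-\bar p_r)$.

For large $L_{\max}$ and $|\Delta T|\le\Delta_{L_{\max}}$, summing (4) over $L_{\max}/2\le r\le L_{\max}$ gives

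$$L_{\rm eff}\le L_{\max}-\frac{c\,q\,|\Delta T|\,L_{\max}^{3/2}}{(\ln L_{\max})^{\kappa/2}} .$$

Up to the logarithm, this is $F(x)\le x-cx^{3/2}$ with $x=\Delta T^2L_{\max}$. Saturation follows from (3): the two-temperature correlation, summed over all distances along a line, is at most $C\ell$.

If $\bar p\propto|\Delta T|L^\zeta$ in ordered samples of side proportional to $L$, then (4) forces

$$\tfrac12\le\zeta\le\tfrac d2 .$$

The value $\zeta\approx1.1$ measured in [8] lies in this range. The value $1/\zeta=2.6$ used in the scaling plot of Ref. [1] does not, so it cannot be the asymptotic equilibrium exponent of any model in this class. Our constants and the power $\kappa$ are too large to exclude it as an effective exponent over an experimental window.

The results have limits. They concern equilibrium, and do not show that $L_{\rm eff}$ as defined here equals the length extracted from aging curves. They neither determine $\zeta$ nor prove that a spin-glass phase exists, although the theorem and Corollary 1 hold whatever the phase. Undiluted lattices, $\pm J$ couplings and untruncated RKKY interactions are not covered.

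In summary, dilute finite-range XY and Heisenberg spin glasses satisfying (1) are chaotic in temperature at every pair of distinct positive temperatures, with or without random anisotropy. Wherever they are ordered, partial chaos below the overlap length, first order in $|\Delta T|$ on average over temperature, follows from the Hamiltonian without any hypothesis about droplets.

---

[1] P. E. Jönsson, H. Yoshino and P. Nordblad, cond-mat/0209385.

[2] L. Berthier and J.-P. Bouchaud, cond-mat/0209165.

[3] P. E. Jönsson, H. Yoshino and P. Nordblad, Phys. Rev. Lett. **89**, 097201 (2002).

[4] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987); D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[5] M. Sales and H. Yoshino, Phys. Rev. E **65**, 066131 (2002).

[6] F. Scheffler, H. Yoshino and P. Maass, cond-mat/0303116; F. Krzakala, cond-mat/0311247.

[7] H. G. Katzgraber and F. Krzakala, cond-mat/0606180; L. A. Fernandez, V. Martin-Mayor, G. Parisi and B. Seoane, arXiv:1307.2361.

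[8] Q. Zhai, R. L. Orbach and D. L. Schlagel, arXiv:2010.01214.

[9] L. Berthier and A. P. Young, cond-mat/0503012.

[10] P. M. Aronow and P. Lopatto, arXiv:2609.17442.

[11] S. Ganguly, V. Ginsburg and Z. Himwich, arXiv:2607.18194.

[12] S. Chatterjee, arXiv:2301.04112.

[13] W.-K. Chen, H. Kim and A. Sen, arXiv:2404.09409.

[14] See, for example, S. Miyashita and E. Vincent, Eur. Phys. J. B **22**, 203 (2001).

[15] S. G. Bobkov, Ann. Probab. **27**, 1903 (1999).

[16] G. Kindler and R. O'Donnell, *Gaussian noise sensitivity and Fourier tails*, Proc. 27th IEEE Conference on Computational Complexity (2012).
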